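\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Card}{Card}
\newcommand\E{\mathcal{E}}

\title{Counting the words of sets with a given complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the words of length $n$ which belong to at least one biextendable set with a prescribed factor complexity.
When the first differences of the complexity are at most $k$, we bound this number by a polynomial in $n$ of degree $O(k\log k)$.
In particular, the recurrent sequences of complexity $2n+1$ have altogether polynomially many factors of each length.
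The order $k\log k$ is optimal, even for affine complexities.
For tree sets, we show that the degree is of order $k$.
\end{abstract}

\noindent\textit{Keywords:} Factor complexity; Bispecial words; Tree sets; Rauzy graphs; Enumeration.

\tableofcontents

\section{Introduction}

The Sturmian sequences are those of complexity $n+1$.
By a theorem of Lipatov~\cite{Lipatov} and Mignosi~\cite{Mignosi}, the number of words of length $n$ occurring in at least one of them is equivalent to $n^3/\pi^2$.
In this paper, we consider the same enumeration problem for an arbitrary complexity function of linear growth.
Does the number of words remain polynomial?

Beyond the Sturmian case, the problem has been studied for families with an explicit description, such as Arnoux--Rauzy sequences~\cite{MZ} and codings of exchanges of three intervals~\cite{AFMP}.
These cover only a part of the sequences of complexity $2n+1$.
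The general results concern sequences whose complexity is \emph{bounded} by a given function~\cite{MM,KNP}.
For a linear bound, the number of words is $n^{O(\log n)}$, and Kociumaka, Navarro and Prezza~\cite{KNP} have shown that this cannot be improved.
To our knowledge, no better upper bound was available when the complexity is \emph{equal} to a given function, even for $2n+1$.

Our main results are Theorem~\ref{thmMain}, called the Polynomial Growth Theorem, and Theorem~\ref{thmOptimal}, called the Optimality Theorem.
The first one gives a positive answer to the question above, with a degree $O(k\log k)$, where $k$ bounds the first differences of the complexity.
The second one shows that this order is reached by an affine complexity function.

Two comments are in order.

First, there is no conflict with the lower bound of~\cite{KNP}.
That bound is obtained by choosing freely, at each scale, the length of a new maximal repetition.
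We show that such a repetition always leaves a trace.
It changes the slope of the complexity, or it has the same length as another bispecial word which has a short description.

Second, the degree depends on the shape of the extension graphs and not only on the complexity.
For tree sets (also called dendric sets) of complexity $kn+1$, it lies between $k$ and $3k$.
We do not determine its exact value for $k\ge2$.

Here is the plan of the paper.
Section~\ref{secPrelim} fixes the notation and recalls Cassaigne's formulas and some facts on periods.
In Section~\ref{secScale}, we introduce defects, runs and bridges, which control the extension graphs at a given scale.
Section~\ref{secMain} contains the proof of the Polynomial Growth Theorem, and Section~\ref{secOptimal} that of the Optimality Theorem.
Tree sets are treated in Section~\ref{secTree} (Theorem~\ref{thmTree}).

\section{Preliminaries}\label{secPrelim}

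This section gathers the classical facts used later, first on extension graphs and then on periods.
Logarithms are in base $2$ unless otherwise stated.

\subsection{Extension graphs}

Let $A$ be a finite alphabet.
We consider sets $S\subset A^*$ which contain $A$ and are closed under taking factors.
We write $S_{\le n}$ for the set of words of $S$ of length at most $n$.
For $w\in S$, set
\begin{gather*}
L(w)=\{x\in A\mid xw\in S\},\qquad R(w)=\{y\in A\mid wy\in S\},\\
B(w)=\{(x,y)\in A\times A\mid xwy\in S\},
\end{gather*}
and let $\ell(w)=\Card(L(w))$ and $r(w)=\Card(R(w))$.
The set $S$ is \emph{biextendable} if no $B(w)$ is empty.
It is \emph{recurrent} if for all $u,w\in S$ there is a word $v$ with $uvw\in S$.
A recurrent set is biextendable.

The word $w$ is \emph{left-special} if $\ell(w)\ge2$, \emph{right-special} if $r(w)\ge2$, and \emph{bispecial} if both hold.
The \emph{extension graph} $\E(w)$ is the bipartite graph with parts $L(w)$ and $R(w)$ and with edge set $B(w)$.
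We set
\[
\mu(w)=\Card(B(w))-\ell(w)-r(w)+1.
\]
If $S$ is biextendable and $w$ is not bispecial, then $B(w)=L(w)\times R(w)$ and $\mu(w)=0$.

The \emph{complexity} of $S$ is the sequence $p_n=\Card(S\cap A^n)$.
Set $s_n=p_{n+1}-p_n$ and $t_n=s_{n+1}-s_n$.
The following formulas are due to Cassaigne~\cite{Cassaigne97}.
They are obtained by counting the words of lengths $n+1$ and $n+2$ as extensions of words of length $n$.

\begin{proposition}\label{propCassaigne}
For $n\ge0$, one has
\[
s_n=\sum_{w\in S\cap A^n}(\ell(w)-1)=\sum_{w\in S\cap A^n}(r(w)-1),\qquad
t_n=\sum_{w\in S\cap A^n}\mu(w).
\]
\end{proposition}

Let $k\ge2$.
We say that $S$ is \emph{$k$-bounded} if it is biextendable and $s_n\le k$ for all $n\ge0$.
In this case $p_n\le kn+1$, and in particular $\Card(A)\le k+1$.
Moreover, there are at most $k$ left-special words of each length $n$, and
\begin{equation}\label{eqPorts}
\sum_{\substack{w\in S\cap A^n\\ \ell(w)\ge2}}\ell(w)\le 2k.
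\end{equation}
The symmetric statements hold for right-special words.

\subsection{Periods}

For a nonempty word $z$, we denote by $\rho(z)$ its least period and by $e(z)=|z|/\rho(z)$ its \emph{exponent}.
There are unique letters $a(z)$ and $b(z)$ such that $a(z)zb(z)$ has period $\rho(z)$.
The \emph{periodic extension} of $z$ is the right-infinite word of period $\rho(z)$ which begins with $z$.

By the theorem of Fine and Wilf~\cite{FW}, a word with periods $\rho,\rho'$ and length at least $\rho+\rho'$ has period $\gcd(\rho,\rho')$.
On the other hand, the factors of $z$ of length $\rho(z)$ are primitive, and the cyclic shifts of a primitive word are distinct.
This gives the following well-known properties.

\begin{proposition}\label{propPeriods}
Let $z,z'$ be nonempty words.
\begin{enumerate}
\item[\rm(i)] If $u$ is a factor of $z$ and $|u|\ge2\rho(z)$, then $\rho(u)=\rho(z)$.
\item[\rm(ii)] If occurrences of $z$ and $z'$ in some word share at least $\rho(z)+\rho(z')$ positions, then $\rho(z)=\rho(z')$ and their union has this period.
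\item[\rm(iii)] The occurrences in $z$ of a word of length at least $\rho(z)$ start at positions which are congruent modulo $\rho(z)$.
\end{enumerate}
\end{proposition}

\section{Defects, runs and bridges}\label{secScale}

Throughout this section, $S$ is a $k$-bounded set.
We describe the extension graphs of highly periodic words in terms of defects and runs (Proposition~\ref{propGraph}).
We then show that, at each scale, the other extension graphs can be read from $O(k)$ words (Proposition~\ref{propCover}).

\subsection{Defects}

A \emph{left defect} is a pair $(x,z)$ such that $z$ is a nonempty left-special word, $e(z)\ge8$, $x\in L(z)$ and $xzb(z)\notin S$.
Symmetrically, a \emph{right defect} is a pair $(z,y)$ such that $z$ is a nonempty right-special word, $e(z)\ge8$, $y\in R(z)$ and $a(z)zy\notin S$.
The length and the exponent of a defect are those of $z$.

\begin{proposition}\label{propDefects}
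The following assertions hold for left defects, and symmetrically for right defects.
\begin{enumerate}
\item[\rm(i)] For every integer $q$, at most $2k$ left defects $(x,z)$ satisfy $2\rho(z)\le q\le|z|$.
\item[\rm(ii)] For $M\ge1$, the sum of $\log e(z)$ over the left defects $(x,z)$ of length at most $M$ is at most $6k\log M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(x,z)$ be as in (i) and let $u$ be the prefix of $z$ of length $q$.
Then $u$ is left-special, $x\in L(u)$, and $\rho(u)=\rho(z)$ by Proposition~\ref{propPeriods}(i).
Thus $z$ is the longest prefix of the periodic extension of $u$ such that $xz\in S$.
The defect is therefore determined by $(x,u)$, and (i) follows from~\eqref{eqPorts}.

The interval $[2\rho(z),|z|]$ contains at least $\log e(z)-2$ powers of $2$.
Since $e(z)\ge8$, this is at least $\frac13\log e(z)$.
Summing the bound (i) over the integers $q=2^j$ with $1\le j\le\log M$ gives (ii).
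\end{proof}

\subsection{Runs}

For the rest of the section, we fix an integer $n\ge8$, called the \emph{scale}.
A word $z$ with $n/2<|z|<3n/2$ is \emph{$n$-periodic} if $\rho(z)\le n/8$, and \emph{$n$-aperiodic} otherwise.
A \emph{run} at scale $n$ is a word $xzy\in S$ such that $z$ is $n$-periodic and $x,y$ are letters with $x\ne a(z)$ and $y\ne b(z)$.
The word $z$ is the \emph{middle} of the run.

We denote by $D_n$ the set of left and right defects whose word $z$ is $n$-periodic and has length at least $n$.
By Proposition~\ref{propDefects}(i), we have $\Card(D_n)\le4k$.

\begin{proposition}\label{propGraph}
Let $z$ be an $n$-periodic bispecial word with $|z|\ge n$.
Then $B(z)$ is formed of
\begin{enumerate}
\item[\rm(i)] the pairs $(x,b(z))$ such that $x\in L(z)$ and $(x,z)$ is not a left defect,
\item[\rm(ii)] the pairs $(a(z),y)$ such that $y\in R(z)$ and $(z,y)$ is not a right defect,
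\item[\rm(iii)] the pairs $(x,y)$ such that $xzy$ is a run.
\end{enumerate}
If $z$ appears in no defect, then $\mu(z)$ is the number of runs with middle $z$.
\end{proposition}

\begin{proof}
Since $e(z)\ge8$, the first assertion follows from the definitions.
If $z$ appears in no defect, then $a(z)\in L(z)$ and $b(z)\in R(z)$, and there are exactly $\ell(z)+r(z)-1$ pairs of types (i) and (ii).
\end{proof}

\begin{proposition}\label{propRuns}
There are at most $13k$ runs at scale $n$.
\end{proposition}

\begin{proof}
Suppose that two occurrences of runs in some word start at distance at most $n/4$.
Their middles share more than $n/4$ positions.
By Proposition~\ref{propPeriods}(ii), they have the same least period, which is also a period of their union.
Neither middle can be extended with this period, so the two occurrences coincide.
Thus a word has at most $4$ occurrences of runs starting in its first $n$ positions.

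Since $S$ is biextendable, for each run and each of these $n$ positions, some word of $S$ of length $3n$ has an occurrence of this run at this position.
Hence the number of runs is at most $4p_{3n}/n\le4(3kn+1)/n\le13k$.
\end{proof}

\subsection{Bridges}

A \emph{bridge} is a word $w\in S$ with $n\le|w|<3n/2$ which has a left-special prefix and a right-special suffix, both $n$-aperiodic and of length at least $n$.
For example, an $n$-aperiodic bispecial word of length at least $n$ is a bridge.

Let $w$ be any word with $n\le|w|<3n/2$, and let $u$ and $v$ be its prefix and its suffix of length $n$.
They overlap on a factor $z$ of length $2n-|w|>n/2$, called the \emph{center} of $w$.
When $z$ is $n$-periodic, we denote by $\hat z$ the longest factor of $w$ of period $\rho(z)$ containing this occurrence of $z$.
It is again $n$-periodic.

We say that $w$ is a \emph{candidate} if $u$ is left-special, $v$ is right-special, and one of the following conditions holds.
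\begin{enumerate}
\item[(a)] The center $z$ is $n$-aperiodic.
\item[(b)] The center $z$ is $n$-periodic, $|\hat z|<|w|$, and some run has a middle of length $|\hat z|$.
\end{enumerate}
A candidate is not required to be in $S$.
Observe that the candidates of length $m$ are determined by $S_{\le n+1}$ and by the runs whose middle is shorter than $m$.

\begin{proposition}\label{propCandidates}
Every bridge is a candidate, and there are at most $17k^3$ candidates.
\end{proposition}

\begin{proof}
Let $w$ be a bridge, with $u,v,z$ as above.
Then $u$ is left-special and $v$ is right-special.
Assume that $z$ is $n$-periodic.
Since $w$ has an $n$-aperiodic factor, we have $\hat z\ne w$.
Let us show that $\hat z$ is the middle of a run.
This is clear if $\hat z$ reaches neither end of $w$.
Suppose that it reaches the right end, the other case being symmetric.
Let $x\ne a(\hat z)$ be the letter preceding $\hat z$ in $w$.
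An $n$-aperiodic right-special suffix of $w$ cannot be a suffix of $\hat z$, so it ends with $x\hat z$.
Thus $x\hat z$ is right-special, and $x\hat zy\in S$ for some $y\ne b(\hat z)$.

To count the candidates, we fix $u$ and $v$, which can be done in at most $k^2$ ways.
A candidate is then determined by its length.

Let $w,w'$ be candidates of type (a) with $|w|<|w'|$.
The center of $w'$ is both a prefix and a suffix of the center of $w$.
The latter thus has period $|w'|-|w|$, which forces $|w'|-|w|>n/8$.
Hence there are at most $4$ candidates of type (a).

For a candidate of type (b), the integer $\rho=\rho(z)$ is the least period of the suffix of $u$ of length $\lceil n/2\rceil$, by Proposition~\ref{propPeriods}(i).
So it depends only on $u$.
Let $\alpha$ be the maximal length of a suffix of $u$ of period $\rho$, and $\beta$ the maximal length of a prefix of $v$ of period $\rho$.
Then
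\[
|\hat z|=\alpha+\beta-|z|=\alpha+\beta-2n+|w|.
\]
Thus $|\hat z|$ determines $|w|$.
By Proposition~\ref{propRuns}, there are at most $13k$ candidates of type (b).
The total is at most $k^2(4+13k)\le17k^3$.
\end{proof}

\begin{proposition}\label{propCover}
Set $n'=\lceil5n/4\rceil$.
There is a set $Y\subset S$ of at most $50k$ words with the following properties.
\begin{enumerate}
\item[\rm(i)] Deleting the first and the last letter of a word of $Y$ gives a bridge.
\item[\rm(ii)] If $w$ is an $n$-aperiodic bispecial word with $n\le|w|<n'$, then $(x,y)\in B(w)$ if and only if $xwy$ is a factor of a word of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call \emph{targets} the words $xwy\in S$ with $w$ as in (ii) and $x,y\in A$.
Each target is a factor of a word of $V=S\cap A^{n'+1}$.
Since $n'+1\le3n/2$, we have $\Card(V)\le2kn$.

If $v\in V$ has a unique right extension $y$, let $f(v)$ be the word $vy$ without its first letter.
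This defines a partial map $f$ from $V$ to itself.
A \emph{chain} is a sequence $v,f(v),\ldots,f^{j-1}(v)$.
Since $S$ is biextendable, its terms are the successive factors of a word of $S$ of length $n'+j$.

A word of $V$ which is not in the image of $f$ is obtained by deleting the first letter of a right extension of a right-special word of $V$.
There are at most $2k$ such words, by the symmetric form of~\eqref{eqPorts}.
Starting from each of them in turn, iterate $f$ as long as it is defined and gives a word not yet visited.
This produces at most $2k$ disjoint chains, whose union is stable under $f$.
Every remaining word has a preimage among the remaining words, so that $f$ permutes them.

The words in a cycle of length at most $n/8$ have a period at most $n/8$ and contain no target.
We discard them.
There are at most $16k$ other cycles, and we view each one as a chain.
We now have at most $18k$ disjoint chains.
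Cut them into chains with at most $h=\lfloor n/8\rfloor$ terms.
Since $h\ge n/16$, this can be done with at most $18k+2kn/h\le50k$ chains.
We obtain at most $50k$ words of $S$, of length at most $n'+h$, such that every target is a factor of one of them.

Among these words, keep those containing a target, and replace each by its shortest factor covering all its occurrences of targets.
Let $Y$ be the resulting set.
Each word of $Y$ begins and ends with a target, and $n'+h-2<3n/2$.
This proves (i).
Assertion (ii) holds because $Y\subset S$ and every target is a factor of a word of $Y$.
\end{proof}

\section{Polynomial Growth Theorem}\label{secMain}

In this section, we prove the upper bound by giving a short binary description of $S_{\le N}$.
We then show on an example that the complexity has to be prescribed, and not merely bounded.

\begin{theorem}[Polynomial Growth Theorem]\label{thmMain}
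There is an absolute constant $C$ with the following property.
Let $k\ge2$ and let $p=(p_n)_{n\ge0}$ be a sequence such that $p_{n+1}-p_n\le k$ for all $n\ge0$.
When $S$ ranges over the biextendable sets of complexity $p$ on a fixed alphabet, the set $S_{\le N}$ takes at most $N^{Ck\log k}$ values, for every $N\ge2$.
In particular, the union of these sets contains at most $(kN+1)N^{Ck\log k}$ words of length $N$.
\end{theorem}

A \emph{description} of an object is a binary string from which a fixed procedure recovers it, using the data said to be given.
We encode a positive integer $j$ by $O(1+\log j)$ bits in a self-delimiting way, so that descriptions can be concatenated.
An element of a known set of size $k^{O(1)}$ is described by its rank, with $O(\log k)$ bits.
This applies to a letter, and also to a left-special or right-special word of length $n$ when $S_{\le n+1}$ is given.
All implied constants in this section are absolute.

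The following statement lets us pass from one scale to the next.

\begin{proposition}\label{propStage}
Let $S$ be a $k$-bounded set of complexity $p$.
Let $n\ge8$ and $n'=\lceil5n/4\rceil$.
Given $p$ and $S_{\le n+1}$, the set $S_{\le n'+1}$ has a description of length
\[
O\Bigl(k\log k+\sum_{D_n}\log e(z)\Bigr),
\]
where the sum is over the defects in $D_n$.
\end{proposition}

\begin{proof}
The description has three parts.

\paragraph{Step 1: the defects.}
We describe a defect of $D_n$ by its side, its letter, the prefix $u$ and the suffix $v$ of length $n$ of its word $z$, and the integer $\lfloor e(z)\rfloor$.
We do this only when $z$ is bispecial, so that $u$ is left-special and $v$ is right-special.
Let $D'_n\subset D_n$ be the set of these defects.

The word $z$ is a prefix of the periodic extension of $u$, and $\rho(z)=\rho(u)$.
By Proposition~\ref{propPeriods}(iii), the word $v$ determines $|z|$ modulo $\rho(z)$.
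Hence these data determine $z$.
Since $\Card(D_n)\le4k$, this part has the announced length.

\paragraph{Step 2: the runs.}
Say that an integer $m$ with $n\le m<3n/2$ is \emph{admissible} if it is the length of a defect of $D'_n$, or the length of a candidate, or if $t_m\ne0$.

Suppose that $m$ is neither the length of a defect of $D'_n$ nor that of a candidate.
By Proposition~\ref{propCandidates}, all bispecial words of length $m$ are $n$-periodic, and they appear in no defect.
By Propositions~\ref{propCassaigne} and~\ref{propGraph},
\begin{equation}\label{eqTrace}
t_m=\text{number of runs with a bispecial middle of length }m.
\end{equation}
This has two consequences.
First, if a run has a bispecial middle of length $m\ge n$, then $m$ is admissible.
Second, there are at most $4k+17k^3+13k$ admissible integers.

We describe each run $xzy$ with $z$ bispecial and $|z|\ge n$ by the letters $x,y$, the prefix of length $n$ of $z$, and the rank of $|z|$ among the admissible integers in increasing order.
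By Proposition~\ref{propRuns}, this takes $O(k\log k)$ bits.

Let us show that one can now recover all $n$-periodic words $z\in S$, together with the sets $B(z)$.
Those of length less than $n$ are read from $S_{\le n+1}$.
Let $n\le m<3n/2$ and assume that those of length less than $m$ are known.

We then know the runs whose middle is shorter than $m$, and thus the candidates of length at most $m$.
Since $p$ is given, we know the admissible integers up to $m$ and their ranks.
The description therefore tells us which runs have a bispecial middle of length $m$.

We also know the $n$-periodic words $z\in S$ of length $m$, with $L(z)$ and $R(z)$.
For $m=n$, they are read from $S_{\le n+1}$.
For $m>n$, they are read from $B(z')$ and $B(z'')$, where $z',z''$ are the prefix and the suffix of $z$ of length $m-1$, which are $n$-periodic.
If $z$ is not bispecial, then $B(z)=L(z)\times R(z)$.
Otherwise, $B(z)$ is given by Proposition~\ref{propGraph}.
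This completes the induction.

\paragraph{Step 3: the bridges.}
At this point all runs are known, and thus all candidates.
Let $Y$ be as in Proposition~\ref{propCover}.
By Proposition~\ref{propCandidates}, a word of $Y$ is specified by two letters and one of at most $17k^3$ candidates.
Hence $Y$ is described with $O(k\log k)$ bits.

\medskip
Finally, for $m=n,\ldots,n'-1$, we deduce $S_{\le m+2}$ from $S_{\le m+1}$ by computing $B(w)$ for each $w\in S\cap A^m$.
This set is $L(w)\times R(w)$ if $w$ is not bispecial.
It was found in Step~2 if $w$ is $n$-periodic.
In the remaining case, it is read from $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $S$ be a biextendable set of complexity $p$.
It is $k$-bounded.
We describe $S_{\le9}$ by the list of its at most $9k+1$ words of length $9$, with $O(k\log k)$ bits.

Set $n_0=8$ and $n_{i+1}=\lceil5n_i/4\rceil$.
We apply Proposition~\ref{propStage} to each scale $n_i<N$ in turn, which determines $S_{\le N}$.
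There are $O(\log N)$ such scales.
A defect of $D_{n_i}$ has its length in $[n_i,3n_i/2)$.
Since $n_{i+2}>3n_i/2$, each defect belongs to at most two of the sets $D_{n_i}$.
By Proposition~\ref{propDefects}(ii),
\[
\sum_{n_i<N}\ \sum_{D_{n_i}}\log e(z)\le24k\log(3N/2).
\]
Thus, given $p$ and $N$, the set $S_{\le N}$ has a description of length $O(k\log k\log N)$.
There are $N^{O(k\log k)}$ binary strings of at most this length.
\end{proof}

Cassaigne has proved that if the complexity of an infinite word satisfies $p_n=O(n)$, then the differences $p_{n+1}-p_n$ are bounded~\cite{Cassaigne96}.
We thus obtain the following statement, which applies in particular to $p_n=2n+1$.

\begin{corollary}
Let $p$ be a sequence with $p_n=O(n)$.
On a fixed alphabet, the number of words of length $n$ occurring in some recurrent infinite word of complexity $p$ is bounded by a polynomial in $n$.
\end{corollary}

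The next example is a variant of the construction of~\cite{KNP}.

\begin{example}
Choose integers $g_j$ with $4^j\le g_j<2\cdot4^j$ for $j\ge1$.
Let $S$ be the set of factors of the two-sided word
\[
\cdots000\,1\,0^{g_1-1}\,1\,0^{g_2-1}\,1\cdots.
\]
A factor containing two letters $1$ occurs only once.
So the right-special words are the words $0^n$, the words $0^i10^{g_1-1}$, and the words $0^i10^{g_j-1}$ with $j\ge2$ and $i<g_{j-1}$.
The last ones have their length in $[4^j,4^{j+1})$.
Hence $S$ is $3$-bounded.

If $4^{J+1}\le n$, the factor of length $n$ starting at the first letter $1$ determines $g_1,\ldots,g_J$.
There are $2^{J(J+1)}$ choices for these integers.
Thus the union of all $3$-bounded sets on $\{0,1\}$ has at least $n^{(1/4-o(1))\log n}$ words of length $n$.
\end{example}

\section{Optimality Theorem}\label{secOptimal}

We now show that the order $k\log k$ cannot be improved.
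The construction inserts a new permutation of the letters at each scale without changing the complexity.

\begin{theorem}[Optimality Theorem]\label{thmOptimal}
Let $d\ge2$.
There is a constant $c>0$ such that, for all $N\ge1$, at least
\[
cN^{\log_3((d-1)!)}
\]
words of length $N$ belong to a biextendable set on $\{0,1,\ldots,d\}$ with complexity $p_n=2dn-d+1$ for $n\ge1$.
\end{theorem}

These sets are $2d$-bounded, and $\log_3((d-1)!)$ is equivalent to $d\log_3d$.

For a cyclic permutation $\pi$ of $\{1,\ldots,d\}$, let $\sigma_\pi$ be the morphism defined by
\[
\sigma_\pi(0)=000,\qquad\sigma_\pi(i)=i\,\pi(i)\,0\quad(1\le i\le d).
\]
Given a sequence $\pi_1,\pi_2,\ldots$ of cyclic permutations, let $S$ be the set of factors of the words $\sigma_{\pi_1}\cdots\sigma_{\pi_j}(i)$ for $j\ge0$ and $0\le i\le d$.

\begin{proposition}\label{propAffine}
The set $S$ is biextendable, and $p_n=2dn-d+1$ for all $n\ge1$.
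\end{proposition}

\begin{proof}
For any $\pi,\pi'$, every letter occurs in some word $\sigma_\pi\sigma_{\pi'}(i)$ at a position which is neither the first nor the last.
This implies that $S$ is biextendable.

We prove the formula by induction on $n$, for all sequences of permutations at once.
It holds for $n=1$.
Let $n\ge2$, let $S'$ be the set defined by $\pi_2,\pi_3,\ldots$, and let $p'$ be its complexity.
Then $S$ is the set of factors of $\sigma_{\pi_1}(S')$.

The \emph{phase} of an occurrence in a word of $\sigma_{\pi_1}(S')$ is its starting position modulo $3$.
For nonzero letters $i,j$, the words $ij$, $i0$ and $0i$ can occur only with phases $0$, $1$ and $2$ respectively.
Thus each word of $S\cap A^n$ other than $0^n$ has a unique phase.

A window of length $n$ and phase $\varphi$ meets the first two positions of $n_\varphi$ consecutive blocks $\sigma_{\pi_1}(i)$, where $n_\varphi$ depends only on $n$ and $\varphi$.
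Either of the first two letters of a block determines the block, and the third letter is always $0$.
Since $S'$ is biextendable, the words of phase $\varphi$ other than $0^n$ are therefore in bijection with the words of $S'$ of length $n_\varphi$ other than $0^{n_\varphi}$.

Place the window at the positions $0,\ldots,n-1$.
The blocks counted are those starting at one of the $n+1$ positions $-1,0,\ldots,n-1$, and each phase corresponds to one residue class of these positions modulo $3$.
Hence $n_0+n_1+n_2=n+1$ and $1\le n_\varphi<n$.
By the induction hypothesis,
\[
p_n-1=\sum_\varphi(p'_{n_\varphi}-1)=\sum_\varphi d(2n_\varphi-1)=d(2n-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOptimal}]
Let $j$ be such that $3^j\le N<3^{j+1}$.
By adjusting $c$, we may assume $j\ge d$.
Set $w_i=\sigma_{\pi_{i+1}}\cdots\sigma_{\pi_j}(1)$ for $0\le i\le j$.
The word $w_0$ has length $3^j$, and thus it is a prefix of a word of $S$ of length $N$.

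One obtains $w_i$ from $w_{i-1}$ by keeping the first letter of each block, so $w_0$ determines all the $w_i$.
A cyclic permutation has no nonempty proper invariant subset.
Thus $w_{i-1}$ contains more distinct nonzero letters than $w_i$, unless $w_i$ contains them all.
It follows that $w_i$ contains all nonzero letters when $i\le j-d+1$.
For these indices $i\ge1$, the word $w_{i-1}$ determines $\pi_i$.

Consequently $w_0$ takes at least $((d-1)!)^{j-d+1}$ values.
We conclude by Proposition~\ref{propAffine}.
\end{proof}

\section{Tree sets}\label{secTree}

In this last section, we prove that the degree is linear in $k$ for tree sets (Theorem~\ref{thmTree}).
The reason is that a tree set can be recovered from an unlabeled graph.

A biextendable set is a \emph{tree set of characteristic $c$} if $\E(w)$ is a tree for every nonempty word $w$ and the extension graph of the empty word is a forest with $c$ components.
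By Proposition~\ref{propCassaigne}, its complexity is $p_n=kn+c$ for $n\ge1$, where $k=\Card(A)-c$.
Tree sets of characteristic $1$ were introduced in~\cite{Acyclic}.
The natural codings of linear involutions without connections give examples of characteristic $2$~\cite{Specular}.

\begin{theorem}[Enumeration Theorem for tree sets]\label{thmTree}
Fix $A$ and $c$ such that $k=\Card(A)-c\ge1$.
The number of words of length $n$ which belong to a recurrent tree set of characteristic $c$ on $A$ is $O(n^{3k})$.
For $c=1$, the recurrence assumption can be omitted.
\end{theorem}

For $k=c=1$, the exponent $3$ is exact by the theorem of Lipatov and Mignosi.

The \emph{Rauzy graph} $G_n(S)$ has $S\cap A^n$ as its set of vertices.
Each word of $S\cap A^{n+1}$ is an edge from its prefix to its suffix of length $n$.
The passage from $G_n(S)$ to $G_{n-1}(S)$ in the next proof is the folding used in~\cite{Acyclic} to study return words.
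We use the fact that it does not depend on the labels.

\begin{proposition}\label{propFold}
Let $S,S'$ be biextendable sets on $A$ in which every nonempty word has a connected extension graph.
For $n\ge1$, every isomorphism of directed graphs from $G_n(S)$ onto $G_n(S')$ is induced by a permutation of $A$.
\end{proposition}

\begin{proof}
This is clear for $n=1$.
Let $n\ge2$ and let $\varphi$ be such an isomorphism.
Consider the bipartite graph on two copies of $S\cap A^n$ in which the left copy of $u$ is joined to the right copy of $v$ when $G_n(S)$ has an edge from $u$ to $v$.
Its edges are the pairs $(xw,wy)$ with $xwy\in S$.
It is thus the disjoint union of the graphs $\E(w)$ for $w\in S\cap A^{n-1}$, and these are its connected components.
The same holds for $S'$.

Therefore $\varphi$ induces a bijection $\psi$ from $S\cap A^{n-1}$ onto $S'\cap A^{n-1}$.
For each $u\in S\cap A^n$, it sends the prefix and the suffix of length $n-1$ of $u$ to those of $\varphi(u)$.
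Hence $\psi$ is an isomorphism from $G_{n-1}(S)$ onto $G_{n-1}(S')$.
By induction, it is induced by a permutation $\tau$ of $A$.
The words $\varphi(u)$ and $\tau(u)$ then have the same prefix and the same suffix of length $n-1$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTree}]
The graph $G_n(S)$ is connected as an undirected graph.
This is clear if $S$ is recurrent.
If $c=1$, it follows by induction on $n$.
Indeed, two edges of $G_{n-1}(S)$ incident to a vertex $w$ are vertices of $G_n(S)$ in the same component, because $\E(w)$ is connected.

Every vertex of $G_n(S)$ has an incoming and an outgoing edge, and there are $k$ more edges than vertices.
Thus the number of vertices of total degree at least $3$ is between $1$ and $2k$.
Suppressing the other vertices gives a directed graph with at most $2k$ vertices and at most $3k$ edges.
There are finitely many such graphs.
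One recovers $G_n(S)$, up to isomorphism, from the lengths of the paths replacing the edges.
These are at most $3k$ positive integers with the fixed sum $p_{n+1}$.
Hence there are $O(n^{3k-1})$ isomorphism classes.

By Proposition~\ref{propFold}, each class corresponds to at most $\Card(A)!$ sets $S\cap A^n$.
Each of these sets has $kn+c$ elements.
\end{proof}

The following example shows that, for $c=1$, the degree is at least $k$.

\begin{example}
Let $A=\{a_0,\ldots,a_k\}$ and let $m_0,\ldots,m_k$ be positive integers.
Let $S$ be the set of factors of the two-sided words
\[
\cdots a_ia_i\,a_{i+1}^{m_{i+1}}\cdots a_{k-1}^{m_{k-1}}\,a_ka_k\cdots\qquad(0\le i<k).
\]
The extension graph of the empty word is the path with edges $(a_i,a_i)$ and $(a_i,a_{i+1})$.
A word containing two distinct letters has a unique right extension.
Thus the nonempty bispecial words are the words $a_i^m$ with $0<i<k$ and $1\le m\le m_i$.
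The edges of $\E(a_i^m)$ are $(a_i,a_i)$ and $(a_i,a_{i+1})$, together with $(a_{i-1},a_i)$ if $m<m_i$ and with $(a_{i-1},a_{i+1})$ if $m=m_i$.
Hence $S$ is a tree set of characteristic $1$.

This set contains the word $a_0^{m_0}\cdots a_k^{m_k}$, and there are $\binom{n-1}{k}$ words of length $n$ of this form.
\end{example}

\end{document}
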